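\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Kb}{\overline{K}_v}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\zvec}{\underline{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle_v}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Elementary quadratic Chabauty over number fields}
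\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quadratic Chabauty theorem of Balakrishnan, Besser, Bianchi and M\"uller for integral points on odd degree hyperelliptic curves over number fields. We write down the local heights near the point at infinity and extend them by Weil reciprocity. Their properties then follow from one differential equation, satisfied by the slope of a chord. No theory of $p$-adic heights is assumed, and neither $p$-adic Arakelov theory nor regular models are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $K$ be a number field and let $X/K$ be the curve $y^2=f(x)$, where $f\in\OO_K[x]$ is separable of degree $2g+1\ge3$. Write $J$ for its Jacobian and set $\UU=\Spec\OO_K[x,y]/(y^2-f(x))$. The set $\UU(\OO_K)$ is finite by Siegel's theorem, but it is often hard to determine in practice. If the rank $r$ of $J(K)$ is small, then linear relations among abelian integrals give $p$-adic equations for it. This is the method of Chabauty and Coleman, which Siksek \cite{Sik13} refined for number fields. Quadratic Chabauty, the first non-abelian case of Kim's program \cite{Kim05}, obtains further equations from $p$-adic heights.

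Let $p$ be an odd prime, unramified in $K$, above which $X$ has good reduction. Let $\chi\colon\mathbb{A}_K^\times/K^\times\to\Q_p$ be a nontrivial continuous character. Integration of holomorphic differentials gives a map
\begin{equation}\label{log}
 \log\colon J(K)\otimes\Q_p\longrightarrow\bigoplus_{v\mid p}K_v^g .
\end{equation}
Let $\sigma\colon X(K)\to X(K\otimes\Q_p)$ be the diagonal embedding. The following result is due to Balakrishnan, Besser, Bianchi and M\"uller. It extends the case $K=\Q$ treated in \cite{BBM16}.

\begin{theorem}[{\cite[Theorem~1.2]{BBBM21}}]\label{T:intro}
If \eqref{log} is injective, then one can explicitly compute a finite set $T^\chi\subset\Q_p$ and a non-constant locally analytic function $\rho^\chi\colon\UU(\OO_K\otimes\Z_p)\to\Q_p$ which maps $\sigma(\UU(\OO_K))$ into $T^\chi$.
\end{theorem}

The goal of this note is a simpler proof. We prove the precise version \cite[Theorem~4.2]{BBBM21}, in which $\rho^\chi$ is given by specified double Coleman integrals, and we show that $\rho^\chi$ is not constant on any nonempty open set; see Theorem~\ref{T:main}. As in \cite{BBBM21}, to compute means to compute to any prescribed precision, and $r$ independent points of $J(K)$ are part of the input.

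The proof in \cite{BBBM21} has three substantial inputs.
\begin{enumerate}
\item The Coleman--Gross height \cite{CG89}, extended to divisors with common support in \cite{Gro86,BB15}.
\item The values of the local heights away from $p$ at integral points \cite[Proposition~3.3]{BBM16}. These come from desingularization, intersection theory and adjunction on arithmetic surfaces.
\item The formula for the local heights above $p$ as double integrals \cite[Theorem~2.2]{BBM16}. This comes from the curvature of the Green function of $p$-adic Arakelov theory \cite{Bes05}.
\end{enumerate}
Other approaches to quadratic Chabauty use $p$-adic Hodge theory \cite{BD18}, the Poincar\'e torsor over N\'eron models \cite{EL}, or adelic metrics built from $p$-adic Arakelov theory \cite{BMS}. Closest in spirit to ours are two more explicit ones. Bianchi \cite{Bia} reproves the result of \cite{BBM16} in genus~$2$, using sigma functions and division polynomials on the Jacobian. Gajovi\'c and M\"uller \cite{GM} avoid Arakelov theory for even degree models with two rational points at infinity, while keeping Coleman--Gross heights and regular models.

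We replace (1), (2) and (3) by Lemma~\ref{L:extend}, Proposition~\ref{P:ord} and Proposition~\ref{P:log}, respectively, and prove these directly. Near $\infty$, a local height pairing can be written down in a local parameter. Every divisor has a multiple which can be moved there, so Weil reciprocity extends the pairing to all divisors, whatever the reduction type and whether or not the supports meet. Both propositions then rest on the Riccati equation \eqref{riccati}. Besides textbook facts, we use only the basic properties of Coleman primitives, including Abel's theorem \eqref{abel} for single integrals.

Several ideas are borrowed. The axioms for a local symbol are N\'eron's \cite{Ner65}, and the treatment of common support by leading coefficients is Gross's \cite{Gro86}. Extending a height from a neighborhood of the origin goes back to Mazur and Tate \cite{MT83}, and is also the method of \cite{Bia}. The differentials $\eta_i$ below and Lemma~\ref{L:nu}(c) are the classical interchange of argument and parameter; see \cite{Bak97}. The hyperelliptic involution is applied to local heights in \cite{BB12} and \cite[\S7]{BD18}. The final passage from heights to $\rho^\chi$ is that of \cite{BBM16,BBBM21}.

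In Section~\ref{S:hts} we construct the heights, and in Section~\ref{S:qc} we prove Theorem~\ref{T:intro}. Section~\ref{S:biell} deduces the companion result of \cite{BBBM21} on bielliptic curves.

\subsection{Notation}\label{S:notn}
If $a$ is the leading coefficient of $f$, then $(x,y)\mapsto(ax,a^gy)$ leads to a monic equation and sends integral points to integral points. We therefore assume that $f=\sum a_nx^n$ is monic. We use the following notation.
\[
\begin{array}{ll}
\Delta & \text{the discriminant of } f,\\
U,\ w & \text{the affine curve } X\setminus\{\infty\} \text{ and the involution } (x,y)\mapsto(x,-y),\\
\omega_n & \text{the differential } x^n\,dx/2y,\ n\in\Z,\\
\partial & \text{the derivation } 2y\,d/dx, \text{ dual to } \omega_0 \text{ and nowhere zero on } U,\\
s,\ u & \text{the local parameter } x^g/y \text{ at } \infty, \text{ and } u=1/s,\\
\ord_v & \text{the normalized valuation at a finite place } v, \text{ extended to } \Kb,\\
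\OO_v,\ \pi_v & \text{the valuation ring of } K_v \text{ and a uniformizer.}
\end{array}
\]
Inverting the relation $s^2=x^{-1}(1+a_{2g}x^{-1}+\cdots)^{-1}$ gives
\begin{equation}\label{expand}
 x\in s^{-2}(1+s\OO_K[[s]]),\qquad y\in s^{-2g-1}(1+s\OO_K[[s]]).
\end{equation}
All divisors are divisors on $U$; in particular $\dv\varphi$ omits $\infty$. Thus $J(K)$ is the group of $K$-rational divisors modulo principal ones, via $D\mapsto D-(\deg D)\infty$.

A nonzero rational function $\varphi$ is \emph{monic} if its expansion in $s$ has leading coefficient~$1$. For $P\in U$, let $\varphi^*(P)$ be the leading coefficient of $\varphi$ in any local parameter $z$ at $P$ with $\partial z(P)=1$. So $\varphi^*(P)=\varphi(P)$ away from the zeros and poles, and $\varphi^*(P)=\partial\varphi(P)$ at a simple zero. We extend $\varphi^*$ multiplicatively to divisors.

\section{$p$-adic heights}\label{S:hts}

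\subsection{Local symbols}\label{S:symbols}
Fix a finite place $v$ and work over $\Kb$. Let $\ell$ be a homomorphism from $\Kb^\times$ to a $\Q$-vector space $A$. Note that $\ell(-1)=0$.

\begin{definition}
An \emph{$\ell$-symbol} is a symmetric bi-additive $A$-valued pairing $b$ on divisors such that, for all monic $\varphi$ and all $D$,
\begin{equation}\label{symbol}
 b(\dv\varphi,D)=\ell(\varphi^*(D)).
\end{equation}
\end{definition}

Weil reciprocity \cite[Chapter~III]{Ser88} says that the product over all $P\in X$ of the values $\pm(\varphi^{\ord_P\psi}/\psi^{\ord_P\varphi})(P)$ is $1$. For monic $\varphi$ and $\psi$ the factor at $\infty$ is $\pm1$, so
\begin{equation}\label{weil}
 \ell(\varphi^*(\dv\psi))=\ell(\psi^*(\dv\varphi)).
\end{equation}

\begin{lemma}\label{L:extend}
Let $N\subset U(\Kb)$ be a punctured disc around $\infty$, and let $\Div(N)$ be the group of divisors supported in $N$.
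\begin{enumerate}
\item[(a)] For every $P\in U(\Kb)$ there are $n\ge1$, a monic $\varphi$ and $E\in\Div(N)$ with $nP=\dv\varphi+E$.
\item[(b)] Let $b$ be a symmetric bi-additive pairing on $\Div(N)$ which satisfies \eqref{symbol} whenever $\dv\varphi,D\in\Div(N)$. Then $b$ extends uniquely to an $\ell$-symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $Q_1,\dots,Q_g\in N$ with distinct $x$-coordinates, and a finite extension $L/K_v$ over which they and $P$ are rational. The sum map $X^g\to J$ is \'etale at $(Q_1,\dots,Q_g)$, because $\det(x(Q_j)^{i-1})\neq0$. Hence every class in $J(L)$ close to that of $E_0=\sum Q_j$ contains a sum of $g$ points of $N$ with distinct $x$-coordinates. Since $J(L)$ is a compact group, this applies to $nP+E_0$ for some $n\ge1$.

(b) On pairs consisting of a monic function and an element of $\Div(N)$, consider the bi-additive form
\[
 \big((\varphi,E),(\psi,E')\big)\longmapsto
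 \big[\ell(\varphi^*(\dv\psi))+\ell(\psi^*(E))\big]+\big[\ell(\varphi^*(E'))+b(E,E')\big].
\]
It is symmetric by \eqref{weil}. If $\dv\varphi+E=0$, then the first bracket vanishes by \eqref{weil} and the second by hypothesis. So the form descends to the group of divisors $\dv\varphi+E$. There it is the only symmetric extension of $b$ satisfying \eqref{symbol}. By (a) it extends uniquely to all divisors.
\end{proof}

In both applications below, $N$ and $b$ are compatible with the Galois action over $K_v$. By uniqueness, the resulting symbol is then Galois-equivariant.

Our other tool is the slope of the chord joining $P=(x_1,y_1)$ to $wQ$, where $Q=(x_2,y_2)$. With brackets denoting divided differences, it is
\begin{equation}\label{mu}
 \mu(P,Q)=\frac{y_1+y_2}{x_1-x_2}=\frac{f[x_1,x_2]}{y_1-y_2}.
\end{equation}
The function $\mu$ is antisymmetric, and it is regular on $U\times U$ off the diagonal. The differential $\mu(\cdot,Q)\,\omega_0$ has simple poles at $Q$ and $\infty$, with residues $1$ and $-1$, and no others. Let $\partial_1,\partial_2$ denote $\partial$ acting on $P$ and on $Q$. Differentiating \eqref{mu} and using $2y_1(y_1+y_2)=(y_1+y_2)^2+f(x_1)-f(x_2)$, we find
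\begin{equation}\label{riccati}
 \partial_1\mu=f[x_1,x_1,x_2]-\mu^2 .
\end{equation}

\subsection{The symbol attached to a valuation}\label{S:ord}
Let $v$ be any finite place, let $\ell=\ord_v$, and let $\OO$ be the valuation ring of $\Kb$. Call the points of $\UU(\OO)$ \emph{integral}, and let $N$ be the set of the remaining points of $U(\Kb)$. By \eqref{expand}, $s$ identifies $N$ with the punctured open unit disc.

Let $\varphi$ be monic, and write $\dv\varphi=D+\sum_{R\in N}n_RR$ with $D$ supported on integral points. We call $D$ the \emph{integral part} of $\dv\varphi$. On $N$ we have
\begin{equation}\label{prep}
 \varphi=\eps\,u^{\deg D}\prod_{R\in N}(u-u(R))^{n_R},\qquad \eps\in1+s\OO[[s]].
\end{equation}
For a polynomial in $x$ and $y$ this is the Weierstrass preparation theorem, and the general case follows by taking quotients. The case $D=0$ shows that the pairing
\[
 (P,Q)_v=\ord_v\,(u-u(P))^*(Q),\qquad P,Q\in N,
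\]
satisfies the hypothesis of Lemma~\ref{L:extend}(b). We obtain a $\Q$-valued symbol $(\ ,\ )_v$, and we put $\lambda_v(P)=(P,P)_v$.

Say that a function $\varphi$, not necessarily monic, has \emph{content $1$} if it has no pole in $N$ and its expansion lies in $\OO((s))$ with nonzero reduction $\bar\varphi$.

\begin{lemma}\label{L:content}
Let $\varphi$ have content $1$, and let $D$ be the integral part of its divisor. Then $\deg D=-\ord_s\bar\varphi$, and $(D,Q)_v=\ord_v\varphi^*(Q)$ for all integral $Q$.
\end{lemma}

\begin{proof}
For any monic function with integral part $D'$ and any $R\in N$, equations \eqref{symbol} and \eqref{prep} give $(D',R)_v=\deg D'\cdot\ord_vu(R)$. By Lemma~\ref{L:extend}(a), it follows that $(Q,R)_v=\ord_vu(R)$ for all integral $Q$.

Now let $c$ be the leading coefficient of $\varphi$ at $\infty$. Applying \eqref{prep} to $\varphi/c$ gives
\[
 \varphi=c'\eps\,s^{-\deg D}\prod(1-s(R)/s)^{n_R},\qquad c'=c\prod(-u(R))^{n_R},
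\]
with all $n_R\ge0$. So $c'$ is a unit and $\ord_s\bar\varphi=-\deg D$. Finally,
\[
 (D,Q)_v=\ord_v(\varphi^*(Q)/c)-\sum n_R\ord_vu(R)=\ord_v\varphi^*(Q).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:ord}
Let $\delta=\ord_v(2\Delta)$, and let $P=(x_1,y_1)$ and $Q=(x_2,y_2)$ be integral.
\begin{enumerate}
\item[(a)] If $\delta=0$, and $P$ and $Q$ are equal or have distinct reductions, then $(P,Q)_v=0$.
\item[(b)] If $x_1-x_2$ and $y_1-y_2$ have valuation $>\delta$, then $\lambda_v(P)=\lambda_v(Q)$.
\end{enumerate}
In particular, $T_v=\lambda_v(\UU(\OO_v))$ is finite, and $T_v\subset\{0\}$ for $v\nmid2\Delta$.
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{L:extend}(a), some $\dv\varphi$ has integral part $nP$ with $n\geq 1$. After multiplying by functions $x-x(R)$ with $R\in N$ and by a constant, we may assume that $\varphi$ is a polynomial of content $1$. Then $\varphi\in\OO[x,y]$, since the monomials $x^i$ and $x^iy$ have monic integral expansions of distinct orders.

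The reduced curve is smooth. On it, $\bar\varphi$ has a pole of order $n$ at $\infty$ by Lemma~\ref{L:content}, no other pole, and a zero of order at least $n$ at $\bar P$. So this zero has order exactly $n$, and there is no other. As $\partial$ reduces to a nowhere vanishing derivation, $\varphi^*(Q)$ is a unit. Thus $n(P,Q)_v=0$ by Lemma~\ref{L:content}.

(b) Assume $P\ne Q$ and let $m=\mu(P,Q)$. If $m$ were in $\OO$, then by \eqref{mu} both $y_1+y_2$ and $f[x_1,x_2]$ would have valuation $>\delta$, and hence so would $2y_1$ and $f'(x_1)$. This is impossible, since $2\Delta$ is an $\OO$-linear combination of these two numbers.

Therefore $\varphi=1-\mu(\cdot,Q)/m$ has content $1$, with $\bar\varphi=1$. So the integral part of its divisor has degree $0$. Since $\varphi(P)=0$ and the only affine pole of $\varphi$ is a simple one at $Q$, this integral part is $P-Q$. We have $\varphi^*(Q)=-1/m$, and $\varphi^*(P)=(m^2-f[x_1,x_1,x_2])/m$ by \eqref{riccati}. Hence
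\[
 \lambda_v(P)-\lambda_v(Q)=(P-Q,P+Q)_v=\ord_v\big(1-f[x_1,x_1,x_2]/m^2\big)=0.\qedhere
\]
\end{proof}

\subsection{The symbol attached to a logarithm}\label{S:log}
Now let $v\mid p$ and let $\ell=\log_v$ be a branch of the logarithm defined over $K_v$. On each residue disc $B\subset X(\Kb)$ of the smooth model of $X$, fix a rational function $z$ as coordinate. On the disc $B_\infty$ containing $\infty$ we take $z$ defined over $K_v$ and vanishing at $\infty$. (If $v\nmid\Delta$, one can take $z=s$.)

A differential $\eta$ which is regular on $U$ has a Coleman primitive $H$, unique up to a constant \cite{Col85}. It is a convergent power series on each $B\ne B_\infty$ and a convergent Laurent series on $B_\infty$. It satisfies \emph{Abel's theorem}: for every nonzero rational function $\varphi$,
\begin{equation}\label{abel}
 \sum_{P\in U}\ord_P(\varphi)\,H(P)+\Res_\infty(H\,d\varphi/\varphi)=0 .
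\end{equation}
See \cite[Corollary~4.11]{Bes00} or \cite[Proposition~3.4]{Bes05}. For the integrals $F_i=\int_\infty\omega_i$ with $0\le i<g$, this is the familiar fact that they induce homomorphisms on $J$. These are the coordinates of \eqref{log}.

For $0\le i<g$ let $Y_i=y/x^{i+1}$. A direct calculation gives
\begin{equation}\label{Y}
 dY_i=\sum_{n\in\Z}(n-i)a_{n+i+2}\,\omega_n,\qquad \Res_\infty(Y_i\,\omega_n)=-\delta_{in}.
\end{equation}
Put $e_i(x)=\sum_{n>i}(n-i)a_{n+i+2}x^n$ and $\eta_i=e_i(x)\,\omega_0$. Then $\eta_i$ is regular on $U$, and $dY_i-\eta_i$ is regular at $\infty$. Let $H_i$ be the Coleman primitive of $\eta_i$ such that $H_i=Y_i+O(s)$ at $\infty$. Define
\[
 \nu_Q=\mu(\cdot,Q)\,\omega_0+\sum_{i=0}^{g-1}H_i(Q)\,\omega_i ,
\]
and extend $Q\mapsto\nu_Q$ additively to divisors.

\begin{lemma}\label{L:nu}\hfill
\begin{enumerate}
\item[(a)] For fixed $P\in U$, the value $\nu_Q(P)$ tends to $0$ as $Q\to\infty$.
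\item[(b)] We have $\nu_{\dv\varphi}=d\varphi/\varphi$. In particular, $H_i\circ w=-H_i$.
\item[(c)] The $1$-form $\Omega=\nu_Q(P)+\nu_P(Q)$ on $U\times U$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $H_i(Q)$ by $Y_i(Q)$ and sum the geometric series. The coefficient of $\omega_0$ becomes $(y_1+x_1^gu(Q))/(x_1-x_2)$, which tends to $0$.

(b) The form $Y_i\,\mu(\cdot,Q)\,\omega_0=(y+y_2)\,dx/(2x^{i+1}(x-x_2))$ has no residue at $\infty$, as the term with $y$ is odd under $w$ and the other term is regular there. Since $\nu_Q$ has only a simple pole at $\infty$, \eqref{Y} gives
\[
 \Res_\infty(H_i\nu_Q)=\Res_\infty(Y_i\nu_Q)=-H_i(Q).
\]
By \eqref{abel}, the holomorphic form $\beta=\nu_{\dv\varphi}-d\varphi/\varphi$ therefore has $\Res_\infty(H_i\beta)=0$ for all $i$. So $\beta=0$ by \eqref{Y}. For the last assertion take $\varphi=x-x(Q)$.

(c) By \eqref{riccati} and the antisymmetry of $\mu$,
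\begin{align*}
 (\partial_1+\partial_2)\mu&=f[x_1,x_1,x_2]-f[x_1,x_2,x_2]=\sum_{n,i\ge0}(n-i)a_{n+i+2}\,x_1^nx_2^i\\
 &=\sum_{i=0}^{g-1}\big(x_2^ie_i(x_1)-x_1^ie_i(x_2)\big).
\end{align*}
This says that $\partial_2\big(\mu+\sum x_1^iH_i(Q)\big)=\partial_1\big(-\mu+\sum x_2^iH_i(P)\big)$, as required.
\end{proof}

Let $\beta$ be a differential on a residue disc $B$ with finitely many poles, all simple. By a \emph{primitive} of $\beta$ on $B$ we mean a function
\[
 \Phi=(\text{a convergent power series in }z)+\sum_{R\in B}\Res_R(\beta)\log_v(z-z(R))^*
\]
with $d\Phi=\beta$. It is unique up to a constant. Because of the star, it has a value at every affine point of $B$, including the poles. If $B=B_\infty$, we say that $\Phi$ is \emph{based at $\infty$} if $\Phi-\Res_\infty(\beta)\log_vs$ tends to $0$ at $\infty$. For example, $\log_v\varphi^*$ is a primitive of $d\varphi/\varphi$ on every disc by Weierstrass preparation, and it is based at $\infty$ if $\varphi$ is monic.

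\begin{proposition}\label{P:log}
There is a Galois-equivariant $\log_v$-symbol $\pair{\ ,\ }$ such that $\Lambda_v(P)=\pair{P,P}$ is a primitive of $2\sum_{i=0}^{g-1}H_i\,\omega_i$ on every residue disc.
\end{proposition}

\begin{proof}
\emph{Step 1: integrating $\Omega$.} Let $B\times B'$ be a product of residue discs, with coordinates $z,z'$. Let $M$ be the sum of the following terms: $\log_v(z-z')$ if $B=B'$, $-\log_vz$ if $B=B_\infty$, and $-\log_vz'$ if $B'=B_\infty$. The coefficient of $dz$ in $\Omega-dM$ can only have poles along $P=Q$, $P=\infty$ and $Q=\infty$. The first two are excluded because $\nu_Q$ has simple poles with residues $1$ and $-1$, and the third by Lemma~\ref{L:nu}(a). By symmetry, the coefficient of $dz'$ has no poles either.

So $\Omega-dM$ is a closed analytic form on an open bidisc. Termwise integration gives a convergent power series $\Gamma(z,z')$ such that $G_{B,B'}=M+\Gamma$ has differential $\Omega$. On the diagonal we read $\log_v(z-z')$ as $\log_v\partial z$. Then $G_{B,B'}(\cdot,Q)$ and $G_{B,B'}(P,\cdot)$ are primitives of $\nu_Q$ and $\nu_P$. If $B=B_\infty$, then $\Gamma(0,z')$ is constant by Lemma~\ref{L:nu}(a). Hence we can choose the constant of integration so that $G_{B_\infty,B'}(\cdot,Q)$ is based at $\infty$ for all $Q$.

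\emph{Step 2: the symbol.} The function $G=G_{B_\infty,B_\infty}$ is symmetric, since $\Omega$ and $M$ are. Suppose that $\varphi$ is monic and $\dv\varphi$ is supported in $B_\infty$. By Lemma~\ref{L:nu}(b), both $G(\cdot,\dv\varphi)$ and $\log_v\varphi^*$ are primitives of $d\varphi/\varphi$ based at $\infty$, so they agree. Thus Lemma~\ref{L:extend}(b) extends $G$ to a symbol $\pair{\ ,\ }$.

\emph{Step 3: the symbol on other discs.} For any $Q$, write $nQ=\dv\varphi+E$ with $\varphi$ monic and $E$ supported in $B_\infty$. Then
\begin{equation}\label{move}
 n\pair{\cdot,Q}=\log_v\varphi^*+\pair{\cdot,E},\qquad n\nu_Q=d\varphi/\varphi+\nu_E .
\end{equation}
So on $B_\infty$, the function $\pair{\cdot,Q}$ is the primitive of $\nu_Q$ based at $\infty$. In other words, the symbol equals $G_{B_\infty,B}$ on $B_\infty\times B$, for every $B$. By symmetry, $\pair{\cdot,E}$ is then a primitive of $\nu_E$ on every $B$. Applying \eqref{move} again, we see that $\pair{\cdot,Q}$ is a primitive of $\nu_Q$ on every $B$. Hence $\pair{P,Q}-G_{B,B'}(P,Q)$ is independent of $P\in B$ and, by symmetry, of $Q\in B'$.

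\emph{Step 4: the diagonal.} By Step~3, on $B$ the function $\Lambda_v$ differs by a constant from $\Gamma(z,z)+\log_v\partial z$, with an extra term $-2\log_vz$ if $B=B_\infty$. As $\partial z$ has no affine zero or pole in $B$, the function $\Lambda_v$ is a primitive of $d\Lambda_v$, and it suffices to compute $d\Lambda_v$ where $y\ne0$. There \eqref{symbol}, applied to $x-x(P)$, gives
\[
 \Lambda_v(P)=\log_v(2y(P))-\pair{P,wP}.
\]
By Step~3, the differential of $\pair{P,wP}$ is the pullback of $\Omega$ under $P\mapsto(P,wP)$. Since $\mu(P,wP)=f'(x)/2y$ and $H_i$ is odd, this pullback is $dy/y-2\sum H_i\omega_i$.
\end{proof}

\subsection{The global pairing}\label{S:global}
By continuity, $\chi_v=0$ for archimedean $v$. For finite $v$ there are $c_v\in\Q_p$ and, if $v\mid p$, a $\Q_p$-linear map $t_v\colon K_v\to\Q_p$ such that
\[
 \chi_v=c_v\ord_v\quad(v\nmid p),\qquad \chi_v=c_v\ord_v+t_v\circ\log_v\quad(v\mid p).
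\]
Some $t_v$ is nonzero, since otherwise $\chi$ would factor through the finite class group of $K$ and so be trivial. For $K$-rational divisors $D,D'$ put
\begin{equation}\label{height}
 h(D,D')=\sum_vc_v\,(D,D')_v+\sum_{v\mid p}t_v\big(\pair{D,D'}\big).
\end{equation}
By Proposition~\ref{P:ord}(a), we have $(D,D')_v=0$ whenever $v\nmid2\Delta$ and the distinct points occurring in $D$ and $D'$ are integral with distinct reductions. So the sum is finite. If $\varphi\in K(X)$ is monic, then $h(\dv\varphi,D')=\sum_v\chi_v(\varphi^*(D'))=0$. Hence $h$ is a symmetric bi-additive pairing on $J(K)$.

\section{Quadratic Chabauty for integral points}\label{S:qc}

We first recall the functions used in \cite[\S4]{BBBM21}. For $v\mid p$, identify $H^1_{\mathrm{dR}}(X/K_v)$ with the span of $\omega_0,\dots,\omega_{2g-1}$. The cup product is $\alpha\cup\beta=\Res_\infty(\beta\int\alpha)$. Let $W_v$ be any isotropic complement of the holomorphic forms, and let $\bom_0,\dots,\bom_{g-1}$ be its basis with $\bom_i\cup\omega_k=\delta_{ik}$ for $0\le i,k<g$. Consider the double Coleman integral
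\[
 \tau_v=-2\int\sum_{i=0}^{g-1}\omega_i\int\bom_i ,
\]
where the inner integrals are the ones which are odd under $w$. In \cite{BBBM21} the outer constant is fixed by a tangential base point at $\infty$. Our argument works for any constant, because it only uses that $\tau_v$ is a primitive of its integrand on every residue disc. The rescaling in \S\ref{S:notn} multiplies $\omega_i$ and $\bom_i$ by inverse constants, so it does not change that integrand. The theorem below therefore covers non-monic $f$ as well.

Suppose that \eqref{log} is injective. Choose $\Q_p$-linear forms $f_0,\dots,f_{r-1}$ on $\bigoplus_{v\mid p}K_v^g$ which restrict to a basis of the dual of $J(K)\otimes\Q_p$. By means of the integrals $F_i$, we view them as functions of $\zvec=(z_v)\in X(K\otimes\Q_p)$.

\begin{theorem}\label{T:main}
If \eqref{log} is injective, then one can explicitly compute constants $\alpha_{ij}\in\Q_p$ and a finite set $T^\chi\subset\Q_p$ such that
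\[
 \rho^\chi(\zvec)=\sum_{v\mid p}t_v(\tau_v(z_v))-\sum_{0\le i\le j<r}\alpha_{ij}f_i(\zvec)f_j(\zvec)
\]
maps $\sigma(\UU(\OO_K))$ into $T^\chi$. The function $\rho^\chi$ is locally analytic, and it is not constant on any nonempty open subset of $\UU(\OO_K\otimes\Z_p)$.
\end{theorem}

Theorem~\ref{T:intro} is an immediate consequence. The proof takes up the rest of this section.

\subsection{The finite set}
We compare $\tau_v$ with $\Lambda_v$. By \eqref{Y}, we have $\eta_i\cup\omega_k=-\delta_{ik}$ for $0\le i,k<g$. Since $Y_i-H_i$ and $Y_k-H_k$ are regular at $\infty$, integration by parts gives
\[
 \eta_i\cup\eta_k=\Res_\infty(Y_i\,\eta_k)+\Res_\infty\big(Y_k\,(dY_i-\eta_i)\big).
\]
For $i\le k$ both terms vanish by \eqref{Y}, so the $\eta_i$ span an isotropic subspace. It follows that $\bom_i=-\eta_i+\sum_{k<g}\gamma_{ik}\omega_k$ with $\gamma_{ik}\in K_v$, and the isotropy of $W_v$ says that $\gamma_{ik}=\gamma_{ki}$. Put $q_v=\sum\gamma_{ik}F_iF_k$. By Proposition~\ref{P:log},
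\begin{equation}\label{kappa}
 \tau_v=\Lambda_v-q_v+\kappa_v,
\end{equation}
where $\kappa_v$ is constant on each residue disc. In particular, $\kappa_v$ takes finitely many values on $U(K_v)$.

The map $D\mapsto h(D,D)-\sum_{v\mid p}t_v(q_v(D))$ is a quadratic form on $J(K)$. So it equals $\sum\alpha_{ij}f_if_j$ for unique $\alpha_{ij}\in\Q_p$. With these constants, \eqref{height} and \eqref{kappa} give
\begin{equation}\label{value}
 \rho^\chi(\sigma(P))=\sum_{v\mid p}t_v(\kappa_v(P))-\sum_vc_v\lambda_v(P)\qquad\text{for all }P\in U(K).
\end{equation}
If $P\in\UU(\OO_K)$, then by Proposition~\ref{P:ord} this lies in the finite set
\[
 T^\chi=\sum_{v\mid p}t_v\big(\kappa_v(U(K_v))\big)-\sum_{v\mid2\Delta}c_vT_v .
\]

\subsection{Non-constancy}
Local analyticity is clear from the definition. Suppose that $\rho^\chi$ is constant near some point. Choose $v$ with $t_v\ne0$, write $t_v=\tr_{K_v/\Q_p}(b\,\cdot)$ with $b\in K_v^\times$, and vary only the $v$-component, with local parameter $z$. Then $t_v(\tau_v)$ is a $\Q_p$-polynomial of degree at most $2$ in $(F_0,\dots,F_{g-1})\in K_v^g$.

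The conjugates of $z$ over $\Q_p$ are independent linear coordinates on $K_v\otimes_{\Q_p}\Kb$, so this is an identity of power series in those conjugates. Set all of them except $z$ itself equal to $0$. Since $b\ne0$, we find that $\tau_v$, and hence $\Lambda_v$, is locally a polynomial of degree at most $2$ in the $F_i$ over $\Kb$. Differentiating shows that a function
\[
 S=\sum_{i=0}^{g-1}x^i(H_i+A_i)
\]
vanishes near our point, where each $A_i$ is a linear combination of $1,F_0,\dots,F_{g-1}$.

Since $i<g$, every nonzero term in the Leibniz expansion of $(d/dx)^gS$ involves a derivative of $H_i+A_i$ of positive order. So $(d/dx)^gS$ is a rational function on $X$, and it must vanish identically. But at $\infty$ we have $S=g\,s^{1-2g}+\cdots$, and $d/dx$ takes a Laurent series of odd order $n$ in $s$ to one of order exactly $n+2$. This is a contradiction.

\subsection{Computability}
The proof of Lemma~\ref{L:extend} is an algorithm for points algebraic over $K$. Choose algebraic points $Q_j$, and reduce $nP+E_0$ for $n=1,2,\dots$ by Cantor's algorithm \cite{Can87}, until the result is supported in $N$. This yields $n$, $\varphi$ and $E$. Hence $(P,Q)_v$ can be computed exactly.

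For $\pair{P,Q}$ we also need values of the series $\Gamma$ on $B_\infty\times B_\infty$. This series arises from expansions of explicit rational functions by at most two termwise integrations. The coefficients of those expansions are bounded by their Gauss norms, so the truncation error is explicitly bounded. The finitely many places which contribute to \eqref{height} were identified in \S\ref{S:global}. So we can evaluate $h$ on $r$ independent points of $J(K)$, and linear algebra gives the $\alpha_{ij}$.

To find $T_v$, let $\delta=\ord_v(2\Delta)$ and list the solutions $(x_0,y_0)$ of $y^2=f(x)$ modulo $\pi_v^{2\delta+1}$, with representatives in $\OO_K$. As in the proof of Proposition~\ref{P:ord}(b), one of $2y_0$ and $f'(x_0)$ has valuation at most $\delta$. Hensel's lemma, applied to one coordinate, gives an algebraic point of $\UU(\OO_v)$ congruent to $(x_0,y_0)$ modulo $\pi_v^{\delta+1}$. By Proposition~\ref{P:ord}(b), the values of $\lambda_v$ at these points make up $T_v$.

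Finally, the Coleman integrals $F_i$ and $\tau_v$ which appear in the statement are computed by the usual algorithms \cite{BBK10,Bal13}, just as in \cite{BBBM21}. Evaluating \eqref{kappa} at one algebraic point of each residue disc meeting $U(K_v)$ gives $\kappa_v$. This completes the proof of Theorem~\ref{T:main}.\qed

\begin{remark}
The term $\sum t_v(\kappa_v)$ in \eqref{value} is a single known number on each residue polydisc, so it does not increase the number of equations to be solved there. For Theorem~\ref{T:intro} alone, one can use $\Lambda_v$ in place of $\tau_v$. Then $W_v$, $q_v$ and $\kappa_v$ disappear, and $T^\chi=-\sum_{v\mid2\Delta}c_vT_v$. We make no claim about running times: when $\ord_v(\Delta)$ is large, a regular model may well give $T_v$ faster than the enumeration above.
\end{remark}

\section{Quadratic Chabauty for rational points on bielliptic curves}\label{S:biell}

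Equation \eqref{value} does not require $P$ to be integral. We use this to deduce \cite[Theorem~1.5]{BBBM21}, following the argument of \cite{BD18,BBBM21}. Let
\[
 C\colon y^2=b_6x^6+b_4x^4+b_2x^2+b_0,\qquad b_i\in\OO_K,
\]
be a curve of genus $2$ with good reduction above $p$. The maps $\psi_1=(b_6x^2,b_6y)$ and $\psi_2=(b_0x^{-2},b_0yx^{-3})$ send $C$ to elliptic curves $E_1$ and $E_2$ with monic equations over $\OO_K$. On each of these, write $h_v=t_v\circ\tau_v+c_v\lambda_v$ for the local height at $v\mid p$.

\begin{corollary}
Suppose that \eqref{log} is injective for $E_1$ and $E_2$, and let $\mathcal{Q}_k=\sum\alpha_{ij}f_if_j$ be the quadratic function attached to $E_k$ in Section~\ref{S:qc}. Then
\[
 \sum_{v\mid p}\big(h_v(\psi_1z_v)-h_v(\psi_2z_v)-2\chi_v(x(z_v))\big)-\mathcal{Q}_1(\psi_1\zvec)+\mathcal{Q}_2(\psi_2\zvec)
\]
lies in an explicitly computable finite set whenever $\zvec=\sigma(P)$ with $P\in C(K)$ and $x(P)\ne0,\infty$.
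\end{corollary}

\begin{proof}
By \eqref{value} and the relation $\sum_v\chi_v(x(P))=0$, the expression equals
\[
 \sum_{v\mid p}t_v\big(\kappa_v(\psi_1P)-\kappa_v(\psi_2P)\big)-\sum_{v\nmid p}c_v\big(\lambda_v(\psi_1P)-\lambda_v(\psi_2P)-2\ord_vx(P)\big).
\]
For $g=1$ and a non-integral point $R$, we have $\lambda_v(R)=\ord_v\partial u(R)=\ord_vx(R)$, by \eqref{Y} with $Y_0=u$. So $\lambda_v(R)-\min(0,\ord_vx(R))\in T_v\cup\{0\}$ for all affine $R\in E_k(K_v)$. It remains to note that, for $n=\ord_vx(P)$, the integer
\[
 \min(0,\ord_vb_6+2n)-\min(0,\ord_vb_0-2n)-2n
\]
lies between $-\ord_vb_0$ and $\ord_vb_6$.
\end{proof}

\end{document}
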